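\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newcommand\CC{\mathbb C}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\NN{\mathbb N}
\newcommand\DD{\mathcal D}
\newcommand\FF{\mathcal F}
\newcommand\II{\mathcal I}
\newcommand\MM{\mathcal M}
\newcommand\PP{\mathcal P}
\newcommand\cR{\mathcal R}
\newcommand\TT{\mathcal T}
\newcommand\VV{\mathcal V}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\adj{adj}
\DeclareMathOperator\diag{diag}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[Matrix weights in several variables]{The Algebra of Differential
Operators for a Matrix Weight in Several Variables.\\ The ball and the simplex.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W$ be an arbitrary integrable $N\times N$ weight on the unit ball or on
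the simplex of $\RR^d$, and let $\DD(W)$ be the algebra of differential
operators having its orthogonal polynomials as eigenfunctions. We prove that
the operators of order at most $m$ in $\DD(W)$ form a space of dimension at
most $N^2\kappa\,m^{2d-1}+O(m^{2d-2})$, with an explicit constant $\kappa$,
and we find all the weights that attain this bound. They are the products of a
classical weight and a Hermitian matrix polynomial with invertible leading
form whose determinant is a monomial in the equations of the boundary. No
operator of order two is assumed to exist.

On the simplex all these weights are Darboux transforms of scalar classical
weights. On the ball, in contrast with the theory in one variable, there is a
second class, which comes from the Clifford algebra.
\end{abstract}

\maketitle

\section{Introduction}

Bochner \cite{B29} found the orthogonal polynomials that are eigenfunctions of
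a second order differential operator, and Dur\'an \cite{D97} raised the same
question for matrix weights. The first examples came from spherical functions
\cite{GPT02}. Attention then moved from a single operator to the algebra
$\DD(W)$ of all of them \cite{GT07}. This algebra was computed for a weight of
Hermite type by Tirao \cite{T11} and for a weight of Gegenbauer type by
Zurri\'an \cite{Z15}. Both weights have size two, and both algebras are as
large as that size allows. The paper \cite{Z15} proposes, as the next step, a
classification of the operators attached to matrix weights and a description
in the language of algebraic geometry.

In one variable much has been done since. Casper and Yakimov \cite{CY22}
considered weights with a nondegenerate symmetric operator of order two. They
proved that $\DD(W)$ is full exactly when $W$ is a Darboux transform of a
direct sum of classical weights. For weights whose algebra is not full see
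\cite{BPZ24,BP25}. The scalar problem of arbitrary order is solved in
\cite{CS26}.

In several variables there is the classification of scalar second order
operators in the plane by Krall and Sheffer \cite{KS67}; see \cite{X26} for
recent work in higher dimension. The classical weights on the ball and on the
simplex \cite{DX14} have large noncommutative algebras, and that of the
simplex is related to the generic superintegrable system on the sphere
\cite{I17}. Matrix examples have been built from symmetric spaces and root
systems \cite{KPR17,KL21,vP23}. We do not know of any earlier classification
of matrix weights in more than one variable.

We obtain one for the two classical bounded domains. Throughout, $\Omega$ is
one of the following.
\begin{itemize}
\item The \emph{ball} $|x|<1$ in $\RR^d$, $d\ge2$. We put $I=\{0\}$ and
$q_0=1-|x|^2$.
\item The \emph{simplex} in $\RR^d$, $d\ge1$. We put $I=\{0,\dots,d\}$,
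$q_0=1-x_1-\dots-x_d$ and $q_i=x_i$ for $i\ge1$.
\end{itemize}
For $\mu\in\RR^I$ we write $q^\mu=\prod q_i^{\mu_i}$ and
$|\mu|=\sum\mu_i\deg q_i$. The classical weights are the $q^\mu$ with all
$\mu_i>-1$. Let
\[
\kappa=\frac1{b\,(2d-1)\,d!\,(d-1)!},\qquad
b=2\ \text{(ball)},\quad b=2^d\ \text{(simplex)},
\]
and let $\DD_m(W)$ be the space of operators of order at most $m$ in $\DD(W)$.

\begin{thm}\label{main}
Let $W$ be an integrable $N\times N$ matrix function on $\Omega$, positive
definite almost everywhere. Then
\[
\dim\DD_m(W)\le N^2\kappa\,m^{2d-1}+O(m^{2d-2}),
\]
and the following conditions are equivalent.
\begin{enumerate}
\item[(a)] $\limsup_m\dim\DD_m(W)/(\kappa\,m^{2d-1})>N^2-1$.
\item[(b)] The principal symbols of $\DD(W)$ span all $N\times N$ matrices at
some point, and $\dim\DD_m(W)$ is not $O(m^{2d-2})$.
\item[(c)] $W=q^\mu P$ almost everywhere, where all $\mu_i>-1$ and $P$ is a
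Hermitian matrix polynomial of some degree $k$, positive definite on $\Omega$,
such that
\[
\det P=c\,q^{j},\qquad c>0,\quad j\in\NN_0^I,\quad |j|=kN.
\]
\item[(d)] $\dim\DD_m(W)=N^2\kappa\,m^{2d-1}+O(m^{2d-2})$.
\end{enumerate}
\end{thm}

We call these weights \emph{maximal}. The equality $|j|=kN$ says that the
leading form of $P$ has nonzero determinant. Nothing is assumed about the
regularity of $W$ or the orders of the operators. Condition (c) is
algebro-geometric: $P$ is a Hermitian determinantal representation of a
divisor supported on the boundary of $\Omega$. The weight of \cite{Z15}
satisfies (c) with $d=1$ and $N=k=2$.

For $d=1$ the theorem is close to the part of \cite{CY22} that concerns
multiples of a single Jacobi weight. Its main content is the case $d\ge2$,
where we use different methods. We do not classify the weights with smaller
algebras. Nor do we treat other domains, or measures with mass on the boundary
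such as those in \cite{I10,DFI19}.

\smallskip

The paper is arranged as follows. Section \ref{Pre} contains the basic facts
on $\DD(W)$. In Section \ref{Sph} we present $\Omega$ as a quotient of the
sphere and collect some invariant theory. In Section \ref{Size} we prove that,
for every weight, the traces of the symbols are constant along the geodesics
of the sphere; this gives the upper bound and (a)$\Rightarrow$(b). In Section
\ref{Sca} we count the operators between two classical weights. Section
\ref{Con} proves (c)$\Rightarrow$(d) and Section \ref{Cla} proves
(b)$\Rightarrow$(c). Since (d)$\Rightarrow$(a) is trivial, this establishes
the theorem. In Section \ref{Dar} we discuss Darboux transformations and give
examples.

\section{Preliminaries}\label{Pre}

Let $\PP_n$ be the space of row vectors of $N$ polynomials of degree at most
$n$. We use the inner product $(f,g)=\int_\Omega fWg^*dx$, and we let
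$\VV_n=\VV_n(W)$ be the orthogonal complement of $\PP_{n-1}$ in $\PP_n$.
Differential operators act on the right,
\[
fD=\sum_{\nu}(\partial^\nu f)F_\nu(x),
\]
so products are read from left to right. Unless we say otherwise, the $F_\nu$
are matrix polynomials. We define
\[
\DD(W)=\{D:\VV_nD\subset\VV_n\text{ for all }n\}.
\]
If the rows of $Q_n$ form a basis of $\VV_n$, the condition reads
$Q_nD=\Lambda_nQ_n$ for constant matrices $\Lambda_n$.

The \emph{symbol} of an operator of order $m$ is
$\sigma(x,\xi)=\sum_{|\nu|=m}\xi^\nu F_\nu(x)$. We write $\sigma'$ for the
corresponding sum over $|\nu|=m-1$. A nonzero product of symbols is the symbol
of the product. The \emph{degree} of an operator or a symbol is obtained by
giving degree $1$ to $x_i$ and degree $-1$ to $\partial_i$ and $\xi_i$. It
extends to rational coefficients in the usual way. An operator has degree at
most $s$ if and only if it maps every $\PP_n$ into $\PP_{n+s}$.

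The next lemma is due to Gr\"unbaum and Tirao \cite{GT07} in one variable. The
use of iterated commutators follows \cite{CY22}.

\begin{lem}\label{adj}
An operator $D$ belongs to $\DD(W)$ if and only if it has degree at most $0$
and there is an operator $D^\dagger$ of degree at most $0$ with
$(fD,g)=(f,gD^\dagger)$ for all polynomials $f,g$. In that case $D^\dagger$
lies in $\DD(W)$ and has the same order as $D$.
\end{lem}
\begin{proof}
If both operators preserve every $\PP_n$, then they preserve every $\VV_n$.
Conversely, let $D\in\DD(W)$ have order $m$ and define $D^\dagger$ on each
$\VV_n$ as the adjoint. Multiplication by $x_i$ is symmetric, so all the
$(m+1)$-fold commutators of $D^\dagger$ with the $x_i$ vanish. Hence
$D^\dagger$ is a differential operator of order at most $m$. By symmetry its
order is $m$.
\end{proof}

Let $D^\sharp$ be the formal adjoint of $D^\dagger$ for Lebesgue measure. It
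also has order $m$ and degree at most $0$. Polynomials are dense in
$C^m(\overline\Omega)$. So, extending $W$ by zero, we have for all smooth $f$
the identity of distributions
\begin{equation}\label{ker}
(fD)W=(fW)D^\sharp .
\end{equation}
Comparing the derivatives of $f$ of orders $m$ and $m-1$, we get
\begin{align}
\sigma W&=W\sigma^\sharp,\label{top}\\
\sigma'W&=W(\sigma^\sharp)'+\sum_i\partial_iW\,\partial_{\xi_i}\sigma^\sharp.
\label{sub}
\end{align}
By \eqref{top}, for real $\xi$ and almost every $x\in\Omega$, the symbol of
$D^\dagger$ is
\begin{equation}\label{dag}
\sigma^\dagger=(-1)^mW\sigma^*W^{-1}.
\end{equation}

\begin{lem}\label{norm}
For $D\in\DD_m(W)$ there is $C$ such that $\|fD\|\le C(n+1)^m\|f\|$ for all
$n$ and all $f\in\PP_n$.
\end{lem}
\begin{proof}
The operator $DD^\dagger$ is symmetric on $\VV_n\cong\PP_n/\PP_{n-1}$. In the
monomial basis of this quotient, each row of its matrix has a bounded number
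of nonzero entries, all $O(n^{2m})$. Hence its eigenvalues are $O(n^{2m})$.
\end{proof}

\section{The Phase Space of the Sphere}\label{Sph}

Let $\Sigma$ be the complex sphere $u\cdot u=1$, where $u=(u_0,\dots,u_d)$.
Put $\delta=1$ for the ball and $\delta=2$ for the simplex. The map
$x_i=u_i^\delta$, $1\le i\le d$, is the quotient of $\Sigma$ by the group
$\Gamma$ of sign changes of the $u_i$ with $i\in I$, and $q_i=u_i^2$. This
presentation of the two domains is classical, see \cite{DX14}. The map is
\'etale away from the \emph{mirrors} $u_i=0$, $i\in I$. Each mirror is
irreducible, except when $d=1$, where it consists of two points exchanged by
$\Gamma$.

A point of $T^*\Sigma$ is a pair $(u,v)$ with $v\in\CC^{d+1}$ taken modulo
$u$. Put $J_{il}=u_iv_l-u_lv_i$. We regard functions of $(x,\xi)$ as rational
functions on $T^*\Sigma$ by means of
\begin{equation}\label{lift}
x_i=u_i^\delta,\qquad \xi_i=\frac{J_{0i}}{\delta\,u_0\,u_i^{\delta-1}}.
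\end{equation}
Every regular function on $T^*\Sigma$ is a polynomial in $u$ and $J$, since
the components of $v-(u\cdot v)u$ are such polynomials.

Let $\cR\subset\CC[u,v]$ be the ring of polynomials invariant under
$v\mapsto v+tu$. By the first fundamental theorem for $SL_2$ \cite{W39}, it is
generated by the $u_i$ and the $J_{il}$. Let $\cR_s$ be the span of the
monomials in these generators that have exactly $s$ letters $u_i$, and put
$\cR_s=0$ for $s<0$. Each $\cR_s$ is graded by the degree in $J$, which we
call the \emph{order}. The space $\cR_s\oplus\cR_{s-1}$ injects into the
functions on $T^*\Sigma$, because the two summands have opposite parity.

The ring $\cR_0$ is the coordinate ring of the cone $G$ over the Grassmannian
of planes in $\CC^{d+1}$. It has dimension $2d-1$. Its elements are the
regular functions on $T^*\Sigma$ that are constant along geodesics. By Weyl's
dimension formula, its part of order $m$ has dimension asymptotic to
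$m^{2d-2}/(d!\,(d-1)!)$. The group $\Gamma$ acts on $\cR_0$ with kernel
$\Gamma_0$, which is trivial for the ball and is $\{\pm1\}$ for the simplex.
Put $\II=\cR_0^\Gamma$. In a finitely generated torsion-free graded
$\II$-module of rank $r$, the elements of order at most $m$ then span a space
of dimension
\begin{equation}\label{hilb}
r\,\kappa\,m^{2d-1}+O(m^{2d-2}).
\end{equation}

For $s\in\ZZ$ and $e\in\ZZ^I$ put $s'=\delta s+\sum e_i$. Let $\MM(s,e)$ be
the part of $\cR_{s'}\oplus\cR_{s'-1}$ on which $\Gamma$ acts as it does on
$u^e$.

\begin{lem}\label{hom}
\begin{enumerate}
\item[(i)] If $g\in\CC[x,\xi]$ has degree at most $s$ and $u^eg$ is regular on
$T^*\Sigma$, then $u^eg\in\MM(s,e)$.
\item[(ii)] If $s'\ge0$, then $\MM(s,e)$ is a finitely generated torsion-free
$\II$-module of rank $1+2s+|e|$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Multiplying monomials by powers of $u\cdot u$, write $u^eg=f+f_1$ with
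$f\in\cR_\ell$ and $f_1\in\cR_{\ell-1}$. Suppose that $\ell>s'$. Take $z$ with
$z\cdot z=0$ and no zero coordinate, and $z_1$ with $z_1\cdot z_1=0$ and
$z\cdot z_1=1$. Consider the curve $(\lambda z+z_1/(2\lambda),\,v/\lambda)$ in
$T^*\Sigma$ as $\lambda\to\infty$. Along it $x=O(\lambda^\delta)$ and
$\xi=O(\lambda^{-\delta})$, so $u^eg=O(\lambda^{s'})$. On the other hand
$f+f_1=\lambda^\ell(f(z,v)+o(1))$. Hence $f$ vanishes on $u\cdot u=0$, and
$f=(u\cdot u)f_2$ with $f_2\in\cR_{\ell-2}$. Replacing $f$ by $f_2$ lowers
$\ell$, and we conclude by induction.

(ii) The module $\cR_\ell$ has rank $\ell+1$ over $\cR_0$, as its generic
fibre is the space of forms of degree $\ell$ on a plane. By Galois descent,
each character of $\Gamma$ that agrees with the action of $\Gamma_0$ on
$\cR_\ell$ occurs there with rank $\ell+1$ over $\II$. For the ball both
summands contribute, and the rank is $2s'+1$. For the simplex only $\cR_{s'}$
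contributes, and the rank is $s'+1$. Both numbers equal $1+2s+|e|$.
\end{proof}

\begin{lem}\label{dom}
For every irreducible hypersurface $Y\subset\Sigma$, the map
$J:T^*\Sigma|_Y\to G$ is dominant.
\end{lem}
\begin{proof}
The image of $Y$ in $\mathbb P^d$ is constructible of dimension $d-1$, so a
generic line meets it. Thus a generic element of $G$ is $u\wedge v$ with
$u\in Y$.
\end{proof}

\section{The Size of $\DD(W)$}\label{Size}

In this section $W$ is an arbitrary weight on $\Omega$.

\begin{prop}\label{trace}
If $\sigma$ is the symbol of an element of $\DD(W)$, then $\tr\sigma\in\II$.
\end{prop}
\begin{proof}
Let $D$ be the operator and $m$ its order. By Lemma \ref{hom} it is enough to
show that $\tr\sigma$ has no pole along the mirror $u_i=0$, for each $i\in I$.

Fix a generic point $x^0$ of the face $q_i=0$ of $\Omega$. Put
$\ell_1=1-2q_i$. Among $x_1,\dots,x_d$ choose $\ell_2,\dots,\ell_d$ so that
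the $\ell_l$ are local coordinates at $x^0$. These polynomials have degree at
most two and satisfy $|\ell_l|\le1$ on $\Omega$. Let
$\theta_l=\arccos\ell_l$. On a dense open set $\Omega'\subset\Omega$ the
$\theta_l$ are analytic and have independent differentials.

Let $a_1,\dots,a_d$ be positive integers with sum $A$, and let $g$ be a vector
polynomial. Then
\[
f_n=g\prod_l\cos(na_l\theta_l)
\]
is a polynomial of degree at most $\deg g+2nA$, and $\|f_n\|\le\|g\|$. For
$\varepsilon\in\{\pm1\}^d$ put
$\theta_\varepsilon=\sum\varepsilon_la_l\theta_l$. Uniformly on a compact set
$K\subset\Omega'$,
\[
f_nD=2^{-d}(\mathrm in)^m\sum_\varepsilon
e^{\mathrm in\theta_\varepsilon}\,g\,\sigma(x,d\theta_\varepsilon)+O(n^{m-1}).
\]
We integrate $n^{-2m}(f_nD)W(f_nD)^*$ over $K$ and let $n\to\infty$. The cross
terms tend to zero by the Riemann--Lebesgue lemma. Writing
$\sigma_\varepsilon=\sigma(x,d\theta_\varepsilon)$, Lemma \ref{norm} gives
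\[
\int_Kg\,\sigma_\varepsilon W\sigma_\varepsilon^*\,g^*
\le c^2\int_\Omega gWg^*,\qquad c=2^dC(2A)^m .
\]
This extends to all continuous $g$. Therefore
$\sigma_\varepsilon W\sigma_\varepsilon^*\le c^2W$ almost everywhere, and the
eigenvalues of $\sigma_\varepsilon$ have modulus at most $c$. By homogeneity
and continuity,
\[
\Bigl|\tr\sigma\Bigl(x,\sum a_l\,d\theta_l\Bigr)\Bigr|
\le C_1\Bigl(\sum|a_l|\Bigr)^m\qquad(x\in\Omega',\ a\in\RR^d).
\]
Now $\theta_1=2\arcsin u_i$ for $u_i>0$. So the $\theta_l$ extend to analytic
coordinates on $\Sigma$ near a point over $x^0$, and the $a_l$ are the dual
fibre coordinates. The bound excludes a pole along $u_i=0$.
\end{proof}

Let $\TT\subset\II$ be the algebra generated by the traces of the symbols of
$\DD(W)$. Choose symbols $\sigma_1,\dots,\sigma_r$ that form a basis of the
$\CC(x,\xi)$-span of all these symbols, so that $r\le N^2$. By \eqref{dag},
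the matrix $(\tr\sigma_a\sigma_b^\dagger)$ is, up to the signs of its columns,
a positive definite Gram matrix at almost every real point with $x\in\Omega$.
Hence
\begin{equation}\label{gram}
\Theta=\det(\tr\sigma_a\sigma_b^\dagger)\in\TT\setminus\{0\}.
\end{equation}

\begin{thm}\label{upper}
We have $\dim\DD_m(W)\le r\,\kappa\,m^{2d-1}+O(m^{2d-2})$. If $\TT$ has
transcendence degree less than $2d-1$, then $\dim\DD_m(W)=O(m^{2d-2})$.
\end{thm}
\begin{proof}
By \eqref{gram}, the map $\sigma\mapsto(\tr\sigma\sigma_b^\dagger)_b$ is
injective on the span of the symbols. So $\dim\DD_m(W)\le r\dim\TT_{\le
m+m_0}$ for a constant $m_0$, where the subscript bounds the order. The first
assertion follows from \eqref{hilb}.

For the second we count leading monomials, as in the theory of
Newton--Okounkov bodies \cite{KK12}. The dimension of
$\TT_{\le m}\subset\CC[x,\xi]$ is the number of lexicographic leading
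exponents of its elements. These exponents have size $O(m)$, because the
elements have degree at most $0$. Polynomials with linearly independent
leading exponents are algebraically independent. So the exponents lie in a
fixed lattice of rank at most $2d-2$.
\end{proof}

This proves the inequality in Theorem \ref{main} and the implication
(a)$\Rightarrow$(b).

\section{Operators Between Classical Weights}\label{Sca}

We begin with a local lemma. Let $(t,y)$ be holomorphic coordinates near a
point of $t=0$, and let $\eta$ be the momentum conjugate to $t$. Put
$\omega_\alpha=t^\alpha$ if $p=0$, and $\omega_\alpha=t^\alpha\exp(-t^{-p})$
if $p$ is a positive integer.

\begin{lem}\label{local}
Let $\beta-\alpha\in\ZZ$, and assume $\alpha\notin\ZZ$ if $p=0$. Let $E$ be a
scalar operator such that $E$ and $\omega_\alpha^{-1}E\,\omega_\beta$ have
holomorphic coefficients. Then every monomial $t^a\eta^b$ occurring in the
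symbol of $E$ satisfies
\[
2a+\beta-\alpha\ge(p+1)\,b .
\]
\end{lem}
\begin{proof}
Write $E=\sum\partial_y^\nu E_\nu$, where the $E_\nu$ involve no derivatives
in $y$. Each $E_\nu$ satisfies the hypothesis, and each either contributes its
own symbol to that of $E$ or contributes nothing. So we may assume that $E$ is
an ordinary operator of order $b$ whose leading coefficient vanishes to order
exactly $a$.

Let $p=0$ and $i=b-a$. Expand $E$ into parts homogeneous in $t$. One of them
maps $t^s$ to $\pi(s)t^{s-i}$, where $\pi$ is a polynomial of degree $b$. The
regularity of $E$ gives $\pi(s)=0$ for the integers $0\le s<i$. That of the
conjugate gives $\pi(s-\alpha)=0$ for the integers $0\le s<i-\beta+\alpha$.
These roots are distinct, so $b\ge2i-\beta+\alpha$, as claimed.

Let $p\ge1$. Give $t$ weight $-1$ and $\partial_t$ weight $p+1$; the
associated graded ring is commutative. Let $H(t,\eta)$ be the leading form of
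$E$. Its weight $\rho$ is at least $(p+1)b-a$. Since $H$ has no negative
powers of $t$, it has a zero of order at least $\rho/(p+1)$ at $\eta=0$. The
conjugate has leading form $t^{\beta-\alpha}H(t,\eta-pt^{-p-1})$. So $H$ also
has a zero of order at least $(\rho-\beta+\alpha)/(p+1)$ at
$\eta=-pt^{-p-1}$. As $H$ has degree at most $b$ in $\eta$, we obtain
$(p+1)b\ge2\rho-\beta+\alpha$, and the claim follows.
\end{proof}

Let $\alpha\in(\RR\setminus\ZZ)^I$ and $\beta-\alpha\in\ZZ^I$. Define
$\FF(\alpha,\beta)$ as the space of scalar operators $D$ such that both $D$
and $q^{-\alpha}Dq^\beta$ have polynomial coefficients. It is stable under
multiplication by polynomials on either side, and
$\FF(\alpha,\beta)\FF(\beta,\gamma)\subset\FF(\alpha,\gamma)$. Let
$\FF_{s,m}(\alpha,\beta)$ be its subspace of operators of degree at most $s$
and order at most $m$.

\begin{prop}\label{count}
Let $e=\beta-\alpha$ and suppose that $s'=\delta s+\sum e_i\ge0$. Then
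\[
\dim\FF_{s,m}(\alpha,\beta)=(1+2s+|e|)\,\kappa\,m^{2d-1}+O(m^{2d-2}),
\]
with an error term that is uniform in $\alpha$.
\end{prop}
\begin{proof}
To $D\in\FF(\alpha,\beta)$ with symbol $\sigma$ we attach
$\hat\sigma=u^e\sigma$. This is multiplicative under composition.

Near a generic point of a mirror take $t=q_i=u_i^2$. Then $\eta=\eta_1/(2u_i)$,
where $\eta_1$ is conjugate to $u_i$. Lemma \ref{local} with $p=0$ shows that
$\hat\sigma$ has no pole on the mirror. If $D$ has degree at most $s$, then
$\hat\sigma\in\MM(s,e)$ by Lemma \ref{hom}. With \eqref{hilb}, this gives the
upper bound.

For the lower bound we realize each generator of $\cR$ by an operator. A
generator is odd under some of the reflections $i\in I$. For each such $i$ we
may choose freely between a step \emph{up}, $\beta_i=\alpha_i+1$, and a step
\emph{down}, $\beta_i=\alpha_i-1$. The other exponents do not change.

The letter $u_i$ with $i\notin I$ is realized by $x_i$. For $i\in I$ it is
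realized by $1$ (up) or by $q_i$ (down). For $J_{il}$ we use a vector field
$Y$, namely
\begin{align*}
&\partial_l\ \text{ for }J_{0l},\qquad
x_i\partial_l-x_l\partial_i\ \text{ for }J_{il},\ i,l\ge1,&&\text{on the ball},\\
&\partial_l-\partial_i,\quad\text{with }\partial_0=0,&&\text{on the simplex}.
\end{align*}
This field annihilates every $q_h$ for which $J_{il}$ is even in $u_h$. Let
$\alpha^\pm,\beta^\pm$ be the restrictions of $\alpha,\beta$ to the indices
that go up or down, and put $D=q^{\alpha^-}Yq^{-\beta^-}$. Both $D$ and
$q^{-\alpha}Dq^\beta=q^{-\alpha^+}Yq^{\beta^+}$ have polynomial coefficients.
By \eqref{lift}, $\hat\sigma$ is a nonzero constant multiple of $J_{il}$. In
every case $\delta\deg D+\sum(\beta_i-\alpha_i)$ equals $1$ for a letter $u_i$
and $0$ for a letter $J_{il}$.

Put $Z=\prod_{i<l}J_{il}^{2M}\in\II$, with $2M\ge\max|e_i|$. The space
$\MM(s,e)$ is spanned by monomials in the generators. If $X$ is one of them,
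the number of letters of $ZX$ that are odd in $u_i$ is at least $|e_i|$ and
has the parity of $e_i$. So we can choose the steps to add up to $e$. The
product of the corresponding operators lies in $\FF(\alpha,\beta)$, has degree
at most $s$, and its $\hat\sigma$ is a nonzero multiple of $ZX$. Thus all the
homogeneous elements of $Z\MM(s,e)$ are realized, which gives the lower bound.
Neither $\MM(s,e)$ nor $Z$ depends on $\alpha$.
\end{proof}

\section{Construction of the Operators}\label{Con}

\begin{thm}\label{suff}
If $W=q^\mu P$ satisfies {\rm(c)}, then it satisfies {\rm(d)}.
\end{thm}
\begin{proof}
By Theorem \ref{upper} we only need the lower bound. Assume first that no
$\mu_i$ is an integer.

\emph{A formal criterion.} Let $D$ have degree at most $0$, and put
$D^\sharp=W^{-1}DW$. Its coefficients are rational, with poles only along the
$q_i=0$. It has degree at most $0$, since $P$ has degree $k$ and $P^{-1}$ has
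degree at most $-k$. We claim that $D\in\DD(W)$ whenever $D^\sharp$ has
polynomial coefficients.

Indeed, the distribution $q^\lambda\mathbf 1_\Omega$ continues analytically to
all $\lambda$ for which no $\lambda_i$ is a negative integer \cite{GS64}. The
formal rules for multiplying by $q_i$ and for differentiating remain valid. So
the formal identity $DW=WD^\sharp$ gives \eqref{ker}, and Lemma \ref{adj}
applies.

\emph{The conditions at the boundary.} Let $\mathcal O$ be the ring of
rational functions with no pole along any $q_i=0$. It is a semilocal principal
ideal domain. By the Smith normal form there are $U_0,U_1\in GL_N(\mathcal O)$
with
\[
U_0PU_1=\diag(q^{e_1},\dots,q^{e_N}),\qquad e_a\in\NN_0^I,\quad\sum_ae_a=j.
\]
Choose a polynomial $f$, invertible in $\mathcal O$, such that $U=fU_0$ is
polynomial. Let $\mathcal G_m$ be the space of $N\times N$ matrices with
entries in $\FF_{0,m}(\mu,\mu+j)$. For $D\in\mathcal G_m$ put
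$\widetilde D=UD\adj U$. Its entries lie in $\FF_{s,m}(\mu,\mu+j)$, for a
large $s$ independent of $m$ and $\mu$. We impose the linear conditions
\begin{equation}\label{cond}
\widetilde D_{ab}\in\FF_{s,m}(\mu+e_a,\mu+e_b),\qquad1\le a,b\le N.
\end{equation}
These spaces are contained in $\FF_{s,m}(\mu,\mu+j)$, because $e_a$ and
$j-e_b$ lie in $\NN_0^I$.

Put $\Delta=U_0WU_1=\diag(q^{\mu+e_a})$. If \eqref{cond} holds, then
\[
\Delta^{-1}\widetilde D\Delta=f\,U_1^{-1}D^\sharp\,U_1\,\frac{\det U}{f}
\]
has polynomial coefficients. Hence the coefficients of $D^\sharp$ lie in
$\mathcal O$. They are therefore polynomials, and $D\in\DD_m(W)$.

\emph{The count.} We measure dimensions in units of $\kappa\,m^{2d-1}$, up to
an error $O(m^{2d-2})$. By Proposition \ref{count}, $\mathcal G_m$ has
dimension $N^2(1+|j|)$, and the codimension of \eqref{cond} is at most
\[
\sum_{a,b}\bigl(|j|-|e_b|+|e_a|\bigr)=N^2|j|.
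\]
So $\dim\DD_m(W)\ge N^2\kappa\,m^{2d-1}-O(m^{2d-2})$, uniformly in $\mu$.

Finally, let $\mu$ be arbitrary. The spaces $\VV_n(q^\mu P)$ depend
continuously on $\mu$. The spaces $\DD_m(q^\mu P)$ all lie in the fixed
finite-dimensional space of operators of order at most $m$ and degree at most
$0$. By compactness of the Grassmannian, $\dim\DD_m(q^\mu P)$ is upper
semicontinuous in $\mu$. The bound follows by approximating $\mu$ with
nonintegral exponents.
\end{proof}

\section{The Classification}\label{Cla}

\begin{thm}\label{nec}
If $W$ satisfies {\rm(b)}, then it satisfies {\rm(c)}.
\end{thm}
\begin{proof}
We keep the notation of Section \ref{Size}. By (b) and Theorem \ref{upper} we
have $r=N^2$, and there are symbols of $\DD(W)$ whose traces
$\tau_1,\dots,\tau_{2d-1}$ are algebraically independent. We shall use
repeatedly the following fact. If the matrices $A_a$ span all matrices and
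$A_aX=XB_a$ for all $a$, then $X$ is zero or invertible, because its column
space is invariant under the $A_a$.

\smallskip
\emph{Step 1. $W$ is a scalar function times a polynomial.} Fix a generic
$\xi^0$. By \eqref{top}, the linear system
\[
\sigma_a(x,\xi^0)X=X\sigma_a^\sharp(x,\xi^0),\qquad1\le a\le N^2,
\]
has the nonzero solution $W(x)$ for almost every $x\in\Omega$. So it has a
polynomial solution $P$ whose entries have no common factor. For generic $x$
the nonzero solutions are invertible, and the quotient of two of them commutes
with all matrices. Hence $W=wP$ almost everywhere, for a scalar function $w$.

As $W$ is Hermitian, $P^*$ is a rational multiple of $P$. The multiple is
constant, because the entries have no common factor. We may therefore take $P$
Hermitian and $w$ real. Now \eqref{top} becomes
\begin{equation}\label{sP}
\sigma P=P\sigma^\sharp
\end{equation}
for every symbol $\sigma$ of $\DD(W)$. Multiply \eqref{sub} by $P^{-1}$ and
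take the trace. With $\tau=\tr\sigma=\tr\sigma^\sharp$, we obtain an identity
of distributions on $\Omega\cap\{\det P\ne0\}$:
\begin{equation}\label{pea}
\begin{gathered}
\sum_i\partial_{\xi_i}\tau\;\partial_iw=w\,\psi,\\
\psi=\tr\bigl(\sigma'-(\sigma^\sharp)'\bigr)
-\sum_i\tr\bigl(\partial_iP\;\partial_{\xi_i}\sigma^\sharp\;P^{-1}\bigr).
\end{gathered}
\end{equation}

\smallskip
\emph{Step 2. There are no singularities off the boundary divisor.} Let $G_0$
be the dense open subset of smooth points of $G$ at which $\Theta\ne0$ and the
$d\tau_l$ are independent. Call $x\in\CC^d$ \emph{good} if no $q_i$ vanishes
at $x$ and $J(u,\xi)\in G_0$ for some $\xi$ and some $u$ over $x$. The good
points form a Zariski open set. By Lemma \ref{dom}, its complement in
$\{\prod q_i\ne0\}$ has codimension at least two.

At a good point the matrices $\sigma_a(x,\xi)$ span all matrices. By
\eqref{sP}, $P(x)$ is zero or invertible there. Since $P$ vanishes only in
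codimension two, $\det P$ has no irreducible factor other than the $q_i$. Thus
$\det P=c\,q^j$.

The map $\xi\mapsto J(u,\xi)$ is linear and injective. So at a good point the
vectors $\partial_\xi\tau_l(x,\xi)$ span $\CC^d$, and we can solve \eqref{pea}
for the derivatives of $w$. We get
\[
dw=w\,\varphi
\]
near every good point of $\Omega$, where $\varphi$ is a rational $1$-form
regular at all good points. It does not depend on the choices, as $w\ne0$
almost everywhere. The equation shows that $w$ is smooth near the good points
and that $\varphi$ is closed. The poles of $\varphi$ lie on the $q_i=0$. The
good points of $\Omega$ form a connected set of full measure, on which $w$ is
a constant multiple of $\exp\int\varphi$. In particular $D^\sharp=W^{-1}DW$
for every $D\in\DD(W)$.

\smallskip
\emph{Step 3. The poles of $\varphi$ are simple.} Suppose that $\varphi$ has a
pole of order $p+1\ge2$ along $q_i=0$. Near a generic point of this
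hypersurface, $\varphi=\alpha\,dq_i/q_i+d(g/q_i^p)$ with $\alpha$ constant and
$g$ holomorphic and nonzero. In the coordinate $t=q_i(-g)^{-1/p}$, the
function $w$ continues to a unit times $\omega_\alpha$. By the Smith normal
form there are invertible holomorphic matrices $U_0,U_1$ near this point with
\[
U_0WU_1=\diag(\omega_{\alpha_1},\dots,\omega_{\alpha_N}).
\]

Let $D\in\DD(W)$. Conjugating $U_0DU_0^{-1}$ by this diagonal matrix gives
$U_1^{-1}D^\sharp U_1$, which is holomorphic. So Lemma \ref{local} applies to
each diagonal entry of $U_0DU_0^{-1}$. It shows that the monomials $t^a\eta^b$
in $\tr\sigma$ satisfy $a\ge b$.

On $\Sigma$ we have $t=t_1^2$ and $\eta=\eta_1/(2t_1)$, where $t_1$ is a local
equation of the mirror. Thus every monomial with $b\ge1$ vanishes on the
mirror. The restrictions of the $\tau_l$ to the part of $T^*\Sigma$ over the
mirror then depend on only $2d-2$ coordinates. But they are algebraically
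independent by Lemma \ref{dom}. This is a contradiction.

A closed form with simple poles has constant residues. Hence
$\varphi=\sum\mu_i\,dq_i/q_i+dh$ for a polynomial $h$. Absorbing a constant in
$P$, we have $W=q^\mu e^hP$, with $\mu$ and $h$ real.

\smallskip
\emph{Step 4. The behaviour at infinity.} For a symbol or an element of $\TT$,
let the superscript $0$ denote the homogeneous part of degree $0$. By Lemma
\ref{hom}, an element of $\TT$ of negative degree is zero. So
$\tau\mapsto\tau^0$ is an injective ring homomorphism on $\TT$. In particular
$\Theta^0\ne0$, and the $\sigma_a^0$ span all matrices at a generic point.

Let $k=\deg P$ and let $P_k$ be the leading form of $P$. Equation \eqref{sP}
gives $\sigma_a^0P_k=P_k(\sigma_a^\sharp)^0$. Hence $\det P_k\ne0$, that is,
$|j|=kN$.

It follows that $P^{-1}$ has degree at most $-k$, so $\psi$ in \eqref{pea} has
degree at most $0$. The same is then true of
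$\sum_i\partial_{\xi_i}\tau\,\partial_ih$. If $h$ were not constant, with
leading form $h_1$, every $\tau_l^0$ would be annihilated by the two vector
fields
\[
\sum_i\partial_ih_1\,\partial_{\xi_i}\qquad\text{and}\qquad
\sum_i(x_i\partial_{x_i}-\xi_i\partial_{\xi_i}).
\]
These fields are generically independent on $\CC^{2d}$, while the $2d-1$
functions $\tau_l^0$ are algebraically independent. This is impossible, so $h$
is constant, and we absorb $e^h$ in $P$.

Finally, $P$ is positive definite almost everywhere and invertible on
$\Omega$, so it is positive definite on $\Omega$. It does not vanish
identically on any face, so the integrability of $W$ gives $\mu_i>-1$.
\end{proof}

The proof of Theorem \ref{main} is now complete. For $N=1$ it says that a
scalar weight on $\Omega$ either is a multiple of a classical weight or has
$\dim\DD_m(W)=O(m^{2d-2})$.

\section{Darboux Transformations and Examples}\label{Dar}

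Let $w$ be a scalar weight. We say that $W$ is a \emph{Darboux transform} of
$w\mathbf I$ if there is an $N\times N$ operator that maps
$\VV_n(w\mathbf I)$ into $\VV_n(W)$ for all $n$, and whose rows have linearly
independent symbols. On the ball, let $\gamma_1,\dots,\gamma_d$ be
anticommuting Hermitian involutions, and put
\[
L(x)=\mathbf I+x_1\gamma_1+\dots+x_d\gamma_d .
\]
The eigenvalues of $L$ are $1\pm|x|$, with equal multiplicities. So the
\emph{Clifford weights} $q^\mu L$ satisfy (c) with $k=1$.

\begin{thm}\label{darboux}
Let $W=q^\mu P$ be as in {\rm(c)}, with $\deg P=k$.
\begin{enumerate}
\item[(i)] Let $W'=q^{\mu'}P'$ also be as in {\rm(c)}, of size $N'$ and with
$\deg P'=k'$. Suppose that $\mu'-\mu\in\ZZ^I$ and $|\mu'|+k'=|\mu|+k$. Then
the symbols of the operators that map $\VV_n(W')$ into $\VV_n(W)$ for all $n$
span all $N'\times N$ matrices at a generic point.
\item[(ii)] On the simplex, and on the ball when $k$ is even, $W$ is a Darboux
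transform of $w\mathbf I$ for a classical weight $w$.
\item[(iii)] On the ball when $k$ is odd, {\rm(i)} applies to the Clifford
weight $W'=q^{\mu+(k-1)/2}L$. In this case there is no classical weight $w$,
integer $s$ and nonzero operator mapping $\VV_n(w)$ into $\VV_{n+s}(W)$ for
all $n$.
\end{enumerate}
\end{thm}
\begin{proof}
(i) Let $\lambda$ be the componentwise minimum of $\mu$ and $\mu'$. Then
\[
W'\oplus W=q^\lambda\bigl(q^{\mu'-\lambda}P'\oplus q^{\mu-\lambda}P\bigr).
\]
The two polynomial blocks have the same degree, so this weight satisfies (c),
and hence (b). The two block projections belong to its algebra. It remains to
take off-diagonal blocks.

(ii) Choose $\mu'\in\mu+\NN_0^I$ with $|\mu'|=|\mu|+k$. Apply (i) to
$W'=q^{\mu'}$, and stack $N$ row operators with independent symbols.

(iii) The first assertion is clear. Suppose that $E\ne0$ maps
$\VV_n(q^{\mu'})$ into $\VV_{n+s}(W)$ for all $n$. As in Lemma \ref{adj}, $E$
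has a differential adjoint, and $E^\sharp=q^{-\mu'}Eq^\mu P$ has polynomial
coefficients. Comparing symbols gives $\mu-\mu'\in\ZZ$. The degree of $E$ is
exactly $s$, since $\VV_{n+s}\cap\PP_{n+s-1}=0$. In the same way $E^\sharp$
has degree exactly $-s$. As $\det P_k\ne0$, we get $-s=s+k+2(\mu-\mu')$. So
$k$ is even, a contradiction.
\end{proof}

Thus the conclusion of the Casper--Yakimov theorem holds for the maximal
weights on the simplex. On the ball the Clifford weights have to be added to
the scalar ones.

\smallskip

Maximal weights are easy to write down. On the ball, let $T$ be a product of
any number of matrices $L$ of one size, each built from its own system of
$\gamma_i$. On the simplex, let $T$ be a product of matrices $\sum_iq_iE_i$,
each built from its own system of complementary idempotents $E_i$. In both
cases
\[
W=q^\mu\,TAT^*
\]
satisfies (c) for every constant positive definite matrix $A$.

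For $d=1$, after moving the interval to $(-1,1)$, take
\[
T=\begin{pmatrix}1&-x\\-x&1\end{pmatrix},\qquad
A=\begin{pmatrix}n-p&0\\0&p\end{pmatrix},\qquad q^\mu=(1-x^2)^{\frac n2-1}.
\]
This is the weight $W_{p,n}$ of \cite{Z15}. Theorem \ref{main} gives
$\dim\DD_m=2m+O(1)$, in agreement with the exact value $4\lfloor
m/2\rfloor+1$ that follows from that paper.

Its analogues on the ball are the weights $q^\mu LAL$. For $P=LAL$, the number
\[
\tr\bigl((P^{-1}\partial_1P)^2\bigr)\big|_{x=0}
=2N+2\tr(A^{-1}\gamma_1A\gamma_1)
\]
is invariant under $P\mapsto MPM^*$, and it is unbounded as $A$ varies. So for
each $d\ge2$ and each $\mu$ this family already contains a continuum of
pairwise non-similar maximal weights.

\begin{remark}
After homogenizing, (c) says that $(P,\adj P)$ is a matrix factorization of
$c\,q^j$ in the sense of Eisenbud \cite{E80}. The cokernel of $P$ is a graded
maximal Cohen--Macaulay module on the divisor $q^j=0$ of $\mathbb P^d$, with
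generators in degree $0$ and relations in degree $k$. When $k\ge1$ it
determines $P$ up to constant invertible matrices on each side, by the
uniqueness of minimal resolutions. The maximal weights are therefore described
by the exponents $\mu$ and by these modules, endowed with a definite Hermitian
self-duality.
\end{remark}

\end{document}
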